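\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ass}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\s}{\sigma}
\newcommand{\he}{\mathrm{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\tr}{Tr}

\title[Averaging and generalised policy iteration]{Averaging and the convergence
of generalised policy iteration in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jacka, Mijatovi\'c and \v{S}iraj on
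policy iteration for discounted diffusions with controlled drift and volatility:
the payoffs decrease to the value function, and a subsequence of the policies
converges to an optimal policy. The main observation is that the mollified average
of the first $N$ payoffs is an approximate subsolution of the Bellman equation,
because the errors telescope. This replaces the Schauder estimates and the
compactness argument for the payoffs, and also gives an error bound. No coupling
is needed.
\end{abstract}

\maketitle

\section{Introduction}

The policy iteration algorithm (PIA) of Howard~\cite{Howard} alternates between
computing the payoff of a policy and choosing the actions that are best against
that payoff. It is usually easy to see that the payoffs improve. The difficulty in
continuous time is to show that they do not stall short of the value function.
Jacka, Mijatovi\'c and \v{S}iraj~\cite{JMS} proved this for a generalised PIA
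applied to discounted diffusions in $\R^d$, with the control acting on both the
drift and the volatility. They also showed that a subsequence of the policies
converges to an optimal one. The aim of this paper is to obtain these results,
under the same assumptions, by a simpler argument.

The proof in~\cite{JMS} has two technical parts. First, a mirror coupling, a time
change and a comparison with a Bessel process show that the payoff of a policy is
continuous, and hence solves its Poisson equation classically. Second, Schauder
estimates give a subsequence along which the payoffs, their first two derivatives
and the pairs of consecutive policies all converge, so that the Bellman residual
tends to zero. Our proof differs as follows:
(1) continuity of a payoff is read off from an approximation on large balls;
(2) the payoffs are compared with the value function directly, with no subsequence,
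no limiting equation and no convergence of derivatives;
(3) all the stochastic calculus in $\R^d$ is confined to one application of
It\^o's formula;
(4) the comparison is quantitative.

The idea behind (2) is brief. Let $u_n$ be the $n$-th payoff. The amount by which
$u_n$ fails to be a subsolution of the Bellman equation is controlled by the first
two derivatives of the improvement $u_n-u_{n+1}\geq0$. Mollification at scale
$\delta$ costs $O(\delta)$ and moves these derivatives onto the kernel. What remains
is the improvement itself, and the improvements have a bounded sum. The mollified
average of $u_0,\dots,u_{N-1}$ is therefore a subsolution up to an error
$O(\delta+N^{-1}\delta^{-2})$, and so lies almost below the value function. Since
the payoffs decrease, so does $u_N$.

The classical convergence proofs for diffusions rest on a priori estimates for
linear equations and on compactness; see~\cite[Ch.~VI]{FR}, \cite{Puterman}
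and~\cite{Ari}. The same route is followed in~\cite[Sec.~4]{JM}, the work closest
to~\cite{JMS}, and in~\cite{TWZ} for entropy-regularised problems. Exponential or
faster rates are obtained by probabilistic methods in~\cite{KSS} and~\cite{MWZ},
chiefly for uncontrolled volatility; \cite{MWZ} also treats controlled volatility
in dimension one. Miao~\cite{Miao} allows measurable policies in finite-horizon
problems, in dimension one or under structural conditions on the volatility, using
Sobolev bounds and a parabolic growth estimate. We are not aware of an earlier
proof by the averaging argument above, but its ingredients are known. The identity
linking the residual to the improvement is the Newton form of the PIA~\cite{PB}.
Mollifying subsolutions of Bellman equations is familiar from Krylov's error
estimates~\cite{Krylov}, and the cost of doing so is an elementary case of
Friedrichs' commutator estimate~\cite{Friedrichs}. Telescoping monotone
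improvements is used for policy gradient methods in~\cite{AKLM}. The approximation
on balls in (1) is a standard device, see e.g.~\cite[Sec.~3.5]{ABG}.

The results are stated in Section~\ref{sec:multi} for $\R^d$ and in
Section~\ref{sec:one} for an interval with an exit cost. They are proved in
Section~\ref{sec:proofs}, which uses no result from~\cite{JMS}.

\section{The multidimensional case}
\label{sec:multi}

The setting and the four assumptions below are those of~\cite{JMS}. Let $(A,d_A)$ be a
compact metric space, and let $\s$, $\mu$, $\alpha$, $f$ be functions on
$\R^d\times A$ with values in $\R^{d\times m}$, $\R^d$, $\R$, $\R$, respectively.
Write $\s_p:=\s(\cdot,p)$ for $p\in A$ and $\s_\pi:=\s(\cdot,\pi(\cdot))$ for
$\pi:\R^d\to A$, and likewise for other functions on $\R^d\times A$.

An \emph{admissible policy} $\Pi\in\A(x)$ is an adapted $A$-valued process, on some
filtered probability space with a Brownian motion $B$, for which there is an adapted
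solution of
\[
X_t=x+\int_0^t\s_{\Pi_s}(X_s)\dd B_s+\int_0^t\mu_{\Pi_s}(X_s)\dd s,\qquad t\geq0.
\]
With $\Gamma_t:=\exp(-\int_0^t\alpha_{\Pi_s}(X_s)\dd s)$, the \emph{payoff} of $\Pi$
and the \emph{value function} are
\[
V_\Pi(x):=\E\int_0^\infty\Gamma_tf_{\Pi_t}(X_t)\dd t
\qquad\text{and}\qquad V(x):=\inf_{\Pi\in\A(x)}V_\Pi(x).
\]

\begin{ass}
\label{as1}
Each of $\s,\mu,\alpha,f$ is bounded, and is Lipschitz on every compact subset of
$\R^d\times A$. There are $\epsilon_0,\lambda>0$ such that $\alpha>\epsilon_0$ and
$\s\s^T\geq\lambda I$ everywhere.
\end{ass}

In particular, every payoff is bounded in absolute value by
$M:=\sup|f|/\epsilon_0$. If $\pi:\R^d\to A$ is locally Lipschitz, the SDE with
coefficients $\s_\pi,\mu_\pi$ has a unique strong solution $X$ from each starting
point $x$. Thus $\pi(X)\in\A(x)$, and we denote its payoff by $V_\pi(x)$. We call
such a $\pi$ a \emph{locally Lipschitz Markov policy}. For a $\C^2$ function $h$ with
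Hessian $\he h$, put
\[
G_ph:=\tfrac12\tr(\s_p\s_p^T\he h)+\mu_p^T\nabla h-\alpha_ph,
\qquad \Lc_ph:=G_ph+f_p,
\]
and define $G_\pi$ and $\Lc_\pi$ in the same way.

\begin{proposition}
\label{prop:poisson}
Let Assumption~\ref{as1} hold and let $\pi$ be a locally Lipschitz Markov policy.
Then $V_\pi$ is the only bounded solution in $\C^2(\R^d)$ of $\Lc_\pi V_\pi=0$, and
$\he V_\pi$ is locally $(1/2)$-H\"older.
\end{proposition}

Fix a continuous \emph{scaling function} $S:\R^d\times A\to(0,\infty)$. For
$h\in\C^2(\R^d)$, let $I_h(x)$ be a minimiser of $p\mapsto S_p(x)\Lc_ph(x)$ over $A$.

\begin{ass}
\label{as2}
The minimisers can be, and are, selected so that $I_h$ is locally Lipschitz for every
$h\in\C^2(\R^d)$. Moreover, $\epsilon_S<S<M_S$ for some constants
$\epsilon_S,M_S\in(0,\infty)$.
\end{ass}

The \emph{generalised PIA} starts from a constant policy $\pi_0$ and sets
\begin{equation}
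\label{gpia}
\tag{gPIA}
u_n:=V_{\pi_n},\qquad \pi_{n+1}:=I_{u_n},\qquad n\geq0.
\end{equation}
It is well defined by Proposition~\ref{prop:poisson} and Assumption~\ref{as2}.

\begin{thm}
\label{thm:improve}
If Assumptions~\ref{as1}--\ref{as2} hold, then $u_{n+1}\leq u_n$ for all $n\geq0$.
\end{thm}

Two more assumptions are made for convergence. Let $D_K:=\{x\in\R^d:\|x\|\leq K\}$.

\begin{ass}
\label{as3}
For each $K>0$ there are positive constants $B^1_K,B^2_K,C_K$ such that $I_h$ is
$C_K$-Lipschitz on $D_K$ for every $h$ in
\[
\Sc_K:=\{h\in\C^2(\R^d):\|\nabla h\|<B^1_K\text{ and }\|\he h\|<B^2_K\text{ on }D_K\}.
\]
\end{ass}

\begin{ass}
\label{as4}
For each $K>0$, if a locally Lipschitz Markov policy $\pi$ is $C_K$-Lipschitz on
$D_K$, then $V_\pi\in\Sc_K$.
\end{ass}

To state the error bound, define
\[
c:=1+\sup\big(\tr(\s\s^T)/\epsilon_0+\|\mu\|^2/\epsilon_0^2\big),\qquad
\phi(x):=c+\|x\|^2,\qquad \varepsilon_K:=\frac{2M}{c+K^2}.
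\]

\begin{thm}
\label{thm:payoffs}
Let Assumptions~\ref{as1}--\ref{as4} hold. For each $K>0$ there is a constant $C(K)$
such that
\begin{equation}
\label{eq:rate}
0\leq u_N-V\leq C(K)N^{-1/3}+\varepsilon_K\phi\qquad\text{on $D_K$, for all $N\geq1$.}
\end{equation}
In particular, for any choice of $\pi_0$, the payoffs $u_N$ decrease to $V$ locally
uniformly on $\R^d$.
\end{thm}

\begin{thm}
\label{thm:policies}
Let Assumptions~\ref{as1}--\ref{as4} hold. Then $\{\pi_n\}$ has a locally uniformly
convergent subsequence. The limit $\pi$ of any such subsequence is a locally Lipschitz
Markov policy and is optimal: $V_\pi=V$.
\end{thm}

\begin{remark}
Proposition~\ref{prop:poisson} and Theorem~\ref{thm:improve} are Proposition~1 and
Theorem~2 of~\cite{JMS}. Theorems~\ref{thm:payoffs} and~\ref{thm:policies} contain
Proposition~3 and Theorems~4 and~5 there. The bound~\eqref{eq:rate} is a by-product of
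the proof, and we do not claim that it is sharp. If the data are globally Lipschitz and
$B^1_K,B^2_K,C_K$ do not depend on $K$, then neither does $C(K)$, and letting
$K\to\infty$ gives $\sup_{\R^d}|u_N-V|=O(N^{-1/3})$.
\end{remark}

\begin{remark}
Ellipticity and PDE theory enter only in Proposition~\ref{prop:poisson}, where we use
the solvability of the linear Dirichlet problem on a ball, as does~\cite{JMS}. Under
Assumptions~\ref{as3}--\ref{as4} even this can be omitted, because by induction they
already give $u_n\in\C^2(\R^d)$ for every $n$. Indeed, for $X$ controlled by $\pi_n$, the
Markov property makes $\int_0^t\Gamma_sf_{\pi_n}(X_s)\dd s+\Gamma_tu_n(X_t)$ a
martingale. Its finite variation part $\int_0^t\Gamma_s\Lc_{\pi_n}u_n(X_s)\dd s$ must
vanish, and continuity of the integrand at $s=0$ gives $\Lc_{\pi_n}u_n=0$. Hence
Theorems~\ref{thm:payoffs} and~\ref{thm:policies} require no PDE theory, and remain true
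without the condition $\s\s^T\geq\lambda I$.
\end{remark}

\section{The one-dimensional case}
\label{sec:one}

Following~\cite[Sec.~3]{JMS}, let the state space now be an interval $(a,b)$, where
$-\infty\leq a<b\leq\infty$. The process is stopped at its exit time $\zeta$ from
$(a,b)$, and a cost $g:\{a,b\}\cap\R\to\R$ is paid on exit:
\[
V_\Pi(x):=\E\Big(\int_0^\zeta\Gamma_tf_{\Pi_t}(X_t)\dd t+\Gamma_\zeta g(X_\zeta)\Big).
\]
Here and below, a term multiplied by $\Gamma_\infty=0$ is taken to be zero.
Assumptions~\ref{as1}--\ref{as4} are read with $(a,b)$ in place of $\R^d$. The sets
$D_K$ are now compact intervals with union $(a,b)$, and $D_{K'}$ lies in the interior of
$D_K$ when $K'<K$.

\begin{thm}
\label{thm:interval}
Proposition~\ref{prop:poisson} and Theorems~\ref{thm:improve}--\ref{thm:policies} hold on
$(a,b)$, with two changes. In Proposition~\ref{prop:poisson}, $V_\pi$ tends to $g$ at the
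finite endpoints and is unique among the bounded solutions that do so.
In~\eqref{eq:rate}, the $\varepsilon_K$ are replaced by other constants that tend to zero
as $K\to\infty$.
\end{thm}

\section{Proofs}
\label{sec:proofs}

\subsection{An auxiliary result}

The following is the usual verification argument, with its errors recorded.

\begin{lemma}
\label{lem:compare}
Let Assumption~\ref{as1} hold, let $h$ be $\C^2$ in a neighbourhood of $D_K$, and let
$\eta\geq0$. Put
\[
e_K(h):=\max_{\partial D_K}\frac{M+|h|}{\phi},\qquad
\Delta:=\eta/\epsilon_0+e_K(h)\phi.
\]
\begin{enumerate}
\item[(i)] If $\Lc_ph\geq-\eta$ on $D_K$ for all $p\in A$, then $h\leq V+\Delta$ on $D_K$.
\item[(ii)] Let $\pi$ be a locally Lipschitz Markov policy. If $\Lc_\pi h\leq\eta$ on
$D_K$, then $V_\pi\leq h+\Delta$ on $D_K$. If $\Lc_\pi h\geq-\eta$ on $D_K$, then
$h\leq V_\pi+\Delta$ on $D_K$.
\end{enumerate}
\end{lemma}

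Note that $e_K(h)\leq\varepsilon_K$ whenever $|h|\leq M$ on $D_K$.

\begin{proof}
Take $x\in D_K$ and $\Pi\in\A(x)$, and let $\tau$ be the first time $X$ hits
$\partial D_K$. Apply It\^o's formula to $\Gamma h(X)$ up to time $t\wedge\tau$. The
stochastic integral has a bounded integrand, and $\Gamma_s\leq\e^{-\epsilon_0s}$. Taking
expectations and letting $t\to\infty$ therefore gives
\begin{equation}
\label{eq:dynkin}
\E\,\Gamma_\tau h(X_\tau)=h(x)+\E\int_0^\tau\Gamma_sG_{\Pi_s}h(X_s)\dd s.
\end{equation}
Equivalently,
\begin{equation}
\label{eq:difference}
V_\Pi(x)-h(x)=\E\int_0^\tau\Gamma_s\Lc_{\Pi_s}h(X_s)\dd s+R,
\end{equation}
where $R:=\E\int_\tau^\infty\Gamma_sf_{\Pi_s}(X_s)\dd s-\E\,\Gamma_\tau h(X_\tau)$. Since
$2\mu_p^Tx\leq\|\mu_p\|^2/\epsilon_0+\epsilon_0\|x\|^2$, the choice of $c$ ensures that
$G_p\phi\leq0$ for all $p$. By~\eqref{eq:dynkin} applied to $\phi$,
\begin{equation}
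\label{eq:remainder}
|R|\leq\E\,\Gamma_\tau(M+|h|)(X_\tau)\leq e_K(h)\,\E\,\Gamma_\tau\phi(X_\tau)
\leq e_K(h)\phi(x).
\end{equation}
As $\int_0^\infty\Gamma_s\dd s\leq1/\epsilon_0$, all the claims follow
from~\eqref{eq:difference}: take the infimum over $\Pi$ for (i), and $\Pi=\pi(X)$ for (ii).
\end{proof}

\subsection{Proofs of results in Section~\ref{sec:multi}}

\begin{proof}[Proof of Proposition~\ref{prop:poisson}]
Let $D$ be a closed ball with interior $D^\circ$. We use two classical facts.
\begin{enumerate}
\item[(a)] If $w\in\C(D)\cap\C^2(D^\circ)$ and $G_\pi w\geq0$ in $D^\circ$, then
$w\leq\max_{\partial D}w^+$. Indeed, at a positive interior maximum we would have
$G_\pi w\leq-\epsilon_0w<0$.
\item[(b)] For any continuous data on $\partial D$, the equation $\Lc_\pi v=0$ in $D^\circ$
has a solution $v\in\C(D)\cap\C^2(D^\circ)$ with these boundary values, and $\he v$ is
locally $(1/2)$-H\"older in $D^\circ$. This is~\cite[Thm~6.13]{GT}, which applies because
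$G_\pi$ is uniformly elliptic, $\alpha_\pi\geq0$, and $\s_\pi,\mu_\pi,\alpha_\pi,f_\pi$ are
Lipschitz on $D$. For $d=1$ it follows from (a) and the theory of linear ODEs.
\end{enumerate}
Let $v_K$ be the solution in (b) on $D_{K+1}$ with zero boundary values. Since
$G_\pi(\pm v_K-M)=\mp f_\pi+\alpha_\pi M\geq0$, (a) gives $|v_K|\leq M$. By
Lemma~\ref{lem:compare}(ii), $|v_K-V_\pi|\leq\varepsilon_K\phi$ on $D_K$. Thus
$v_K\to V_\pi$ locally uniformly, and $V_\pi$ is continuous.

Now fix any ball $D$, and let $v$ be the solution in (b) with boundary values $V_\pi$. By
(a), for large $K$ we have $\max_D|v-v_K|\leq\max_{\partial D}|V_\pi-v_K|$, which tends to
zero. Hence $V_\pi=v$ on $D$, which gives the equation and the regularity. Finally, if $h$
is any bounded solution, then $e_K(h)\to0$, and Lemma~\ref{lem:compare}(ii) yields
$h=V_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:improve}]
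By~\eqref{gpia} and Proposition~\ref{prop:poisson},
\begin{equation}
\label{eq:sign}
S_{\pi_{n+1}}\Lc_{\pi_{n+1}}u_n\leq S_{\pi_n}\Lc_{\pi_n}u_n=0.
\end{equation}
So Lemma~\ref{lem:compare}(ii) gives $u_{n+1}\leq u_n+\varepsilon_K\phi$ on $D_K$. Let
$K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:payoffs}]
The policy $\pi_0$ is constant, so Assumptions~\ref{as4} and~\ref{as3}, used alternately,
show that
\begin{equation}
\label{eq:bounds}
\text{$\pi_n$ is $C_K$-Lipschitz on $D_K$ and $u_n\in\Sc_K$, for all $n\geq0$ and $K>0$.}
\end{equation}
Fix $K$, and let $C$ denote constants that may depend on $K$ but not on $n$, $N$, $p$, $x$
or the parameter $\delta$ below. By~\eqref{eq:bounds} and Assumption~\ref{as1}, on
$D_{K+1}$ the functions $u_n,\nabla u_n,\he u_n$ are bounded by $C$, and the coefficients
of $\Lc_p$ and $\Lc_{\pi_n}$ are $C$-Lipschitz.

Put $w_n:=u_n-u_{n+1}\geq0$ and $\kappa:=M_S/\epsilon_S$. As $\Lc_{\pi_{n+1}}u_{n+1}=0$, we
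have $G_{\pi_{n+1}}w_n=\Lc_{\pi_{n+1}}u_n$, which is non-positive by~\eqref{eq:sign}. The
minimising property of $\pi_{n+1}$ then gives, for every $p\in A$,
\begin{equation}
\label{eq:key}
\Lc_pu_n\geq\frac{S_{\pi_{n+1}}}{S_p}\,G_{\pi_{n+1}}w_n\geq\kappa\,G_{\pi_{n+1}}w_n.
\end{equation}

We now mollify~\eqref{eq:key}. Fix a smooth even probability density $\rho$ supported in
the unit ball. For $\delta\in(0,1]$, put $\rho_\delta:=\delta^{-d}\rho(\cdot/\delta)$ and
$h^\delta:=\rho_\delta*h$. If $\beta$ is $C$-Lipschitz and $z$ is continuous and bounded by
$C$ on $D_{K+1}$, then for $x\in D_K$,
\[
\big|(\beta z)^\delta(x)-\beta(x)z^\delta(x)\big|
\leq\int\rho_\delta(x-y)\,|\beta(y)-\beta(x)|\,|z(y)|\dd y\leq C^2\delta.
\]
Each term on the far left and far right of~\eqref{eq:key} is such a product: $\beta$ is a
coefficient, and $z$ is either $1$ or a derivative of $u_n$ or $w_n$ of order at most two.
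Since convolution commutes with differentiation, on $D_K$ we obtain
\begin{equation}
\label{eq:smooth}
\Lc_pu_n^\delta\geq\kappa\,G_{\pi_{n+1}}w_n^\delta-C\delta\geq-C\,k_\delta*w_n-C\delta,
\end{equation}
where $k_\delta:=\rho_\delta+\|\nabla\rho_\delta\|+\|\he\rho_\delta\|$. In the second
inequality we let the derivatives fall on $\rho_\delta$, and used $w_n\geq0$ and the
boundedness of the coefficients. Note that $\int k_\delta\leq C\delta^{-2}$.

Next we average. Let $U:=N^{-1}\sum_{n=0}^{N-1}u_n^\delta$. The operator $\Lc_p$ is affine
and $\sum_{n=0}^{N-1}w_n=u_0-u_N\leq2M$, so~\eqref{eq:smooth} gives
\[
\Lc_pU\geq-C\big(N^{-1}\delta^{-2}+\delta\big)\qquad\text{on $D_K$, for all $p\in A$.}
\]
Moreover $|U|\leq M$, and Theorem~\ref{thm:improve} and the gradient bound give
$U\geq u_N^\delta\geq u_N-C\delta$ on $D_K$. By Lemma~\ref{lem:compare}(i),
\[
u_N\leq U+C\delta\leq V+C\big(N^{-1}\delta^{-2}+\delta\big)+\varepsilon_K\phi
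\qquad\text{on $D_K$.}
\]
Taking $\delta=N^{-1/3}$ proves~\eqref{eq:rate}, since $u_N\geq V$ by the definition of $V$.
For the last assertion, let $N\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:policies}]
By~\eqref{eq:bounds}, the $\pi_n$ are equicontinuous maps into the compact metric space $A$.
The Arzel\`a--Ascoli theorem provides a locally uniformly convergent subsequence. If
$\pi_{n_k}\to\pi$ is any such subsequence, then $\pi$ is $C_K$-Lipschitz on each $D_K$. Since
$\Lc_{\pi_{n_k}}u_{n_k}=0$, Assumption~\ref{as1} and~\eqref{eq:bounds} give
\[
\eta_k:=\max_{D_K}|\Lc_\pi u_{n_k}|=\max_{D_K}|\Lc_\pi u_{n_k}-\Lc_{\pi_{n_k}}u_{n_k}|
\leq C\max_{D_K}d_A(\pi,\pi_{n_k})\longrightarrow0.
\]
By Lemma~\ref{lem:compare}(ii), $V_\pi\leq u_{n_k}+\eta_k/\epsilon_0+\varepsilon_K\phi$ on
$D_K$. Let $k\to\infty$, using Theorem~\ref{thm:payoffs}, and then $K\to\infty$. This gives
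$V_\pi\leq V$, and the reverse inequality holds by the definition of $V$.
\end{proof}

\subsection{Proof of the result in Section~\ref{sec:one}}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
We reduce to $g=0$, and then replace the bound $M$ by a function that vanishes at the finite
endpoints.

Let $\ell$ be an affine function that is bounded on $(a,b)$ and equals $g$ at the finite
endpoints. By It\^o's formula, $V_\Pi-\ell$ is the payoff of $\Pi$ for zero exit cost and
running cost $\Lc_p\ell$. This running cost satisfies Assumption~\ref{as1}, and the new
operator $\Lc_p$ applied to $h-\ell$ equals the old one applied to $h$. The policies $\pi_n$
are therefore unchanged, and the bounds in~\eqref{eq:bounds} change only by constants. So we
may assume that $g=0$.

Choose $\gamma>0$ with $\gamma^2\lambda/2\geq\gamma\sup|\mu|+\epsilon_0$, and put
\[
\psi_a(x):=M\big(1-\e^{-\gamma(x-a)}\big),\qquad
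\psi_b(x):=M\big(1-\e^{-\gamma(b-x)}\big),\qquad \Psi:=\min\{\psi_a,\psi_b\},
\]
where $\psi_a\equiv M$ if $a=-\infty$ and $\psi_b\equiv M$ if $b=\infty$. Each
$\psi\in\{\psi_a,\psi_b\}$ is non-negative and concave, has bounded derivatives on $(a,b)$,
and satisfies
\[
G_p\psi\leq-\epsilon_0(M-\psi)-\epsilon_0\psi=-\epsilon_0M\leq-|f_p|.
\]
Applying It\^o's formula to $\Gamma\psi(X)$ for both choices of $\psi$, we find, for every
admissible $\Pi$ and every stopping time $\tau\leq\zeta$,
\[
\E\Big(\int_\tau^\zeta\Gamma_s|f_{\Pi_s}(X_s)|\dd s\,\Big|\,\F_\tau\Big)
\leq\Gamma_\tau\Psi(X_\tau).
\]
With $\tau=0$ this gives $|V_\Pi|\leq\Psi$, so payoffs vanish at the finite endpoints. With
$\tau$ the hitting time of $\partial D_K$, it gives~\eqref{eq:remainder} with $\Psi$ in place
of $M$. Hence Lemma~\ref{lem:compare} holds with
$e_K(h):=\max_{\partial D_K}(\Psi+|h|)/\phi$. If $h$ is bounded and vanishes at the finite
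endpoints, then $e_K(h)\to0$, because the numerator tends to zero at a finite endpoint and the
denominator tends to infinity at an infinite one. This gives the uniqueness in
Proposition~\ref{prop:poisson}. It also shows that
$\varepsilon_K:=2\max_{\partial D_K}\Psi/\phi\to0$.

The proofs of the previous subsection now apply as written, provided that each function
bounded there by $M$ when Lemma~\ref{lem:compare} is used is bounded by $\Psi$ on $D_K$. For
$u_n$ this has just been shown. For $v_K$, apply (a) to $\pm v_K-\psi_a$ and $\pm v_K-\psi_b$.
For $U$, take $\delta=\delta_KN^{-1/3}$, where
$\delta_K:=\min\{1,\operatorname{dist}(D_K,\partial D_{K+1})\}$, so that the convolutions on
$D_K$ involve only points of $D_{K+1}$. As $\Psi$ is concave and $\rho$ is even, Jensen's
inequality gives $|U|\leq\Psi^\delta\leq\Psi$ on $D_K$.
\end{proof}

\end{document}
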